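\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]

\theoremstyle{definition}
\newtheorem*{ex}{Example}

\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\OO{\mathcal O}
\newcommand\A{\mathfrak A}
\newcommand\Ha{\mathfrak H}
\newcommand\Da{\mathfrak D}
\newcommand\pp{\mathfrak p}
\newcommand\qq{\mathfrak q}
\newcommand\MM{\mathbb M}
\newcommand\Cl{\mathrm{Cl}}
\newcommand\St{\mathrm{St}}
\newcommand\GL{\mathrm{GL}}
\newcommand\Gal{\mathrm{Gal}}
\newcommand\inv{\mathrm{inv}}
\newcommand\mint{m_{\mathrm{int}}}

\begin{document}

\title{Steinitz classes, reciprocity and the degrees of integral splitting fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
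An irreducible representation of a finite group can be written over an
extension of its character field whose degree is the Schur index. We study
the degree that is needed if the matrix entries must be algebraic integers.
We prove that it is not bounded by any function of the Schur index. In
particular, a representation defined over its character field may become
integral only over extensions of arbitrarily large degree. For Schur index
one we determine all the degrees that occur. The main tool is a reciprocity
law for the Steinitz class of an invariant lattice. We end with some
explicit groups.
\end{abstract}

\section{Introduction}

Let $G$ be a finite group, and let $\chi$ be an irreducible complex character
of $G$, of degree $d$, with field of values $\Q(\chi)$. A number field $L$ is
a splitting field for $\chi$ if $\chi$ is afforded by a representation
$G\to\GL_d(L)$. We call $L$ \emph{integral} if this representation can be
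chosen with image in $\GL_d(\OO_L)$. The degree over $\Q(\chi)$ of a splitting
field is a multiple of the Schur index $m(\chi)$, and the value $m(\chi)$ is
attained. We write
$$\mint(\chi)=\min\big\{[L:\Q(\chi)]\ \big|\ L\textnormal{ is an integral
splitting field for }\chi\big\}.$$
The question whether splitting fields are integral goes back to Burnside
\cite{Burnside} and Schur \cite{Schur}. Schur showed that they are when the
class number is prime to $d$. Cliff, Ritter and Weiss \cite{CRW} found a
splitting field that is not integral, and Serre \cite{Serre}, in
correspondence with Feit, showed that $\Q(\sqrt{-35})$ is such a field for
the quaternion group $Q_8$. The work closest to ours is listed below, where
$e$ is the exponent of $G$.

{\footnotesize
\[
\begin{tabular}{|c|c|c|c|p{4.6cm}|}
\hline
Year & Ref. & $G$ & $L$ & Result\\
\hline\hline
1911 & \cite{Schur} & any & $(h_L,d)=1$ & $L$ is integral\\ \hline
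1992 & \cite{CRW} & solvable & $\Q(\zeta_e)$ & $L$ is integral\\ \hline
1997 & \cite{KS} & any & $\Q(\zeta_e)$ & Reduction to quasisimple groups\\ \hline
2008 & \cite{Serre} & $Q_8$ & quadratic & Criterion for integrality\\ \hline
2016 & \cite{Hofmann} & any & any & Decision algorithm, and a study of rational $\chi$ with $m(\chi)=2$\\ \hline
2026 & \cite{AAS} & some metacyclic & $\Q(\chi)$ & $L$ is integral, and the integral forms are counted\\ \hline
\end{tabular}
\]}

As far as we know, each published counterexample concerns a particular
splitting field of a character with $m(\chi)>1$. This gives no lower bound for
$\mint(\chi)$, since another field of the same degree may be integral, as
$\Q(i)$ is for $Q_8$. It leaves open whether $\mint(\chi)$ is bounded in terms
of $m(\chi)$, even when $m(\chi)=1$. We show that it is not, for any value of
the Schur index.

\begin{theorem}\label{t1}
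Let $m$ be a positive integer, and let $\ell$ be an odd prime that does not
divide $m\varphi(m)$. There is a finite group with an irreducible character
$\chi$ such that:
\begin{enumerate}
\item The Schur index of $\chi$ is $m$.
\item The degree over $\Q(\chi)$ of every integral splitting field for $\chi$
is divisible by $m\ell$.
\end{enumerate}
In particular, $\mint$ is unbounded on the characters of Schur index $m$.
\end{theorem}

Fein \cite{Fein} proved a statement of the same shape with abelian splitting
fields in place of integral ones. In Theorem \ref{t1} the field is arbitrary,
and the obstruction is an ideal class of $\Q(\chi)$. We detect it by a
reciprocity law, proved in \S3, that evaluates certain characters of the class
group on the Steinitz class of an invariant lattice. For rational quaternions
and quadratic fields, this law amounts to the genus computation in
\cite{Serre}. For an odd prime $\ell$ we need unramified extensions that lie
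beyond genus theory, and we obtain them in \S4 from a theorem of Smith
\cite{Smith}. The groups are built in \S5. The examples in \S6 do not depend on
Smith's theorem. One of them is a $2$-dimensional representation of
$\mathrm{SL}_2(5)\times C_{11}$ that can be written over its character field,
but not over the integers of that field.

When the Schur index is one, we can describe all the degrees. Let $\Lambda$ be
an $\OO_FG$-lattice affording $\chi$, where $F=\Q(\chi)$. For a prime $\pp$ of
$F$, let $g_\pp$ be the greatest common divisor of the dimensions, over
$\OO_F/\pp$, of the composition factors of $\Lambda/\pp\Lambda$. Let $H$ be the
subgroup of the class group $\Cl(F)$ generated by all the ideals
$\pp^{g_\pp}$. The next result is proved in \S2.

\begin{theorem}\label{t2}
Assume $m(\chi)=1$. For a positive integer $n$, each of these statements
implies the others:
\begin{enumerate}
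\item There is an integral splitting field of degree $n$ over $F$.
\item The character $n\chi$ is afforded by a representation
$G\to\GL_{nd}(\OO_F)$.
\item There are $n$ lattices affording $\chi$ whose Steinitz classes have
trivial product.
\end{enumerate}
Every such $n$ is a multiple of the order of the Steinitz class of $\Lambda$ in
$\Cl(F)/H$, and every sufficiently large multiple occurs. If $d=2$, every
multiple occurs.
\end{theorem}

We do not obtain an exact description of the degrees when $m(\chi)>1$. Our
results also do not decide whether $\Q(\zeta_e)$ is always integral.

\section{Invariant lattices and branches}

Let $F$ be a number field. A lattice in an $F$-vector space $W$ is always
assumed to span $W$. If $\omega$ is a basis of the top exterior power
$\det W$, then $\det\Lambda=\mathfrak a\omega$ for a fractional ideal
$\mathfrak a$, whose class is the Steinitz class $\St(\Lambda)$. We use the
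following facts, see \cite[\S4--5]{Reiner}. A lattice is free if and only if its
Steinitz class is trivial. The Steinitz class is multiplicative in exact
sequences of lattices, and $\St(\mathfrak b\Lambda)=\mathfrak b^{\dim
W}\St(\Lambda)$ for an ideal $\mathfrak b$. The completions of a lattice can be
changed at will at finitely many primes.

\begin{lemma}\label{l21}
Assume $\Q(\chi)\subseteq F\subseteq L$, where $L$ is an integral splitting
field and $[L:F]=n$. Then $n\chi$ is afforded by an $\OO_FG$-lattice whose
Steinitz class is a $d$-th power.
\end{lemma}

\begin{proof}
Regard $\OO_L^d$ as an $\OO_F$-lattice. Its character is
$\mathrm{Tr}_{L/F}\circ\chi=n\chi$, and its Steinitz class is $\St(\OO_L)^d$.
\end{proof}

For the rest of this section, we assume that $\chi$ is afforded by an
$FG$-module $V$. Let $\mathcal C\subseteq\Cl(F)$ be the set of Steinitz classes
of the invariant lattices in $V$, and let $\mathcal C^{(n)}$ be the set of
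products of $n$ elements of $\mathcal C$. Both sets are stable under
multiplication by $d$-th powers, since an invariant lattice can be multiplied
by an ideal.

\begin{lemma}\label{l22}
The set of Steinitz classes of invariant lattices in $V^n$ is
$\mathcal C^{(n)}$.
\end{lemma}

\begin{proof}
Direct sums give every element of $\mathcal C^{(n)}$. If $\Lambda\subseteq V^n$
is invariant, each quotient $(\Lambda\cap V^i)/(\Lambda\cap V^{i-1})$ is an
invariant lattice in $V$, and $\St(\Lambda)$ is the product of their classes.
\end{proof}

\begin{prop}\label{p21}
If $1\in\mathcal C^{(n)}$, then $\chi$ has an integral splitting field of
degree $n$ over $F$.
\end{prop}

\begin{proof}
We can assume $n\geq2$. Fix a free lattice $\Lambda_0\subseteq V$, not
necessarily invariant, with $\det\Lambda_0=\OO_F\omega$. Let
$\Lambda_1,\dots,\Lambda_n$ be invariant lattices whose classes have trivial
product. After multiplying them by scalars, we can assume that they are
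contained in $\Lambda_0$. Then $\det\Lambda_i=\mathfrak a_i\omega$, where the
ideals $\mathfrak a_i$ are integral and $\mathfrak a_1\cdots\mathfrak a_n=(a)$.
If $\pp\nmid a$, then $\Lambda_{0,\pp}=\Lambda_{1,\pp}$ is invariant.

For each $\pp|a$, choose generators $\alpha_{\pp,i}$ of
$\mathfrak a_i\OO_\pp$ that are pairwise different and have product $a$. Set
$f_\pp=\prod_i(x-\alpha_{\pp,i})$. Choose also a prime $\qq\nmid a$. In the
unramified extension of $F_\qq$ of degree $n$, the units of norm $a$ form a
non-empty manifold of dimension $n-1$, so they are not all contained in proper
subfields. Let $f_\qq$ be the minimal polynomial of one that generates the
extension. All these polynomials are separable and have constant term
$(-1)^na$. By the Chinese Remainder Theorem, there is a monic
$f\in\OO_F[x]$ of degree $n$, with this same constant term, as close as we wish
to all of them. Let $\alpha$ be a root of $f$ and let $L=F(\alpha)$.

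If the approximation is good enough, $f$ is irreducible at $\qq$, so
$[L:F]=n$. Moreover, each $\pp|a$ splits into primes
$\mathfrak P_1,\dots,\mathfrak P_n$, and $\alpha$ generates $\mathfrak a_i$
locally at $\mathfrak P_i$. At all other primes $\alpha$ is a unit. Let
$\Lambda\subseteq V\otimes_FL$ be the lattice whose completion at each such
$\mathfrak P_i$ is $\Lambda_{i,\pp}$, and that agrees with
$\Lambda_0\otimes\OO_L$ elsewhere. It is invariant, and
$\det\Lambda=\OO_L\alpha\omega$, so it is free.
\end{proof}

As $1\in\mathcal C^{(d)}$, we can apply this to a splitting field of least
degree.

\begin{cor}
For every irreducible character, $\mint(\chi)\leq m(\chi)\chi(1)$.
\end{cor}

Let $\Ha$ be the order spanned by the image of $G$. The homothety classes of
invariant lattices at $\pp$ correspond to the maximal orders containing
$\Ha_\pp$. For $d=2$, they form the subtree of the Bruhat--Tits tree that
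Arenas-Carmona calls the branch of $\Ha_\pp$. He showed that the determinants
contributed by $\pp$ depend only on whether the branch has one vertex or more
\cite[\S3]{Arenas}. This is the last assertion of the next lemma.

\begin{lemma}\label{l23}
Let $\Lambda\subseteq V$ be an invariant lattice and let $c=\St(\Lambda)$. Then
$c^{-1}\mathcal C$ generates $H$. If $d=2$, then $c^{-1}\mathcal C=H$.
\end{lemma}

\begin{proof}
Any invariant lattice has a scalar multiple $\Lambda'\subseteq\Lambda$. Every
composition factor of $\Lambda/\Lambda'$ is a composition factor of some
$\Lambda/\pp\Lambda$, and a factor of dimension $j$ contributes $\pp^j$ to
$c^{-1}\St(\Lambda')$. Hence $c^{-1}\mathcal C\subseteq H$. A composition
series of $\Lambda/\pp\Lambda$ lifts to a chain of invariant lattices, so each
of these classes $\pp^j$ is a quotient of two elements of $\mathcal C$. This
proves the first assertion. If $d=2$, the group $H$ is generated by the squares
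and the primes at which $\Lambda$ has an invariant neighbor. We can pass to
such a neighbor at any finite set of these primes simultaneously, which gives
every class of $H$ modulo squares.
\end{proof}

\paragraph{Proof of Theorem \ref{t2}}
By Lemma \ref{l22}, both (2) and (3) say that $1\in\mathcal C^{(n)}$. This
implies (1) by Proposition \ref{p21}. If (1) holds, then $\mathcal C^{(n)}$
contains a $d$-th power by Lemmas \ref{l21} and \ref{l22}, so it contains $1$.
The set $c^{-1}\mathcal C$ contains $1$ and generates the finite group $H$.
Therefore $\mathcal C^{(n)}\subseteq c^nH$, with equality for large $n$, and
for all $n$ when $d=2$.\qed

\section{A reciprocity law}

Throughout this section, $\A$ is a central simple algebra of degree $d$ over a
number field $F$, and $\Ha$ is an $\OO_F$-order of maximal rank in $\A$. We fix
a finite set $S$ of places of $F$, containing the infinite ones, such that
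$\Ha_v\cong\MM_d(\OO_v)$ for $v\notin S$. Outside $S$, the branch of $\Ha$ is
then a single vertex over every extension. We put
$$e_v=d\cdot\inv_v(\A)\in\Z/d\Z.$$
We also fix a divisor $N$ of $d$ and a finite extension $K/F$. We write
$K_v=K\otimes_FF_v$, and $\Gamma_F$ for the absolute Galois group. We refer to
\cite{NSW} for cup products, Shapiro's Lemma and class field theory. Each sign
$\pm$ below depends only on conventions, and never on the place.

Let $X$ be the set of $F$-embeddings of $K$ into $\bar F$. We have two exact
sequences of $\Gamma_F$-modules
$$0\to I\to(\Z/N\Z)^X\stackrel{\mathrm{sum}}{\longrightarrow}\Z/N\Z\to0,
\qquad
1\to\mu_N\stackrel{\mathrm{diag}}{\longrightarrow}\mu_N^X\to J\to1,$$
whose connecting maps we denote by $\delta$ and $\partial$. The pairing
$(b,\epsilon)\mapsto\prod_x\epsilon_x^{b_x}$ of the middle terms induces a
pairing $I\times J\to\mu_N$.

By Shapiro's Lemma, the image in $H^1(F,(\Z/N\Z)^X)$ of a class
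$u\in H^1(F,I)$ is a character $\psi:\Gamma_K\to\Z/N\Z$. We call $u$
\emph{admissible} if $\psi$ is unramified at all finite places and locally
trivial at all places above $S$. In this case $\psi$ is a character of $\Cl(K)$
that kills the primes above $S$. Furthermore, for every $v\in S$ we can choose
$a_v\in\Z/N\Z$ such that the localization of $u$ is $u_v=\delta(a_v)$.
Explicitly, if $u(\sigma)=\sigma b-b$ on $\Gamma_{F_v}$, then $a_v$ is the sum
of the coordinates of $b$.

\begin{prop}\label{p31}
Let $u$ be admissible. Let $W$ be a module over $\A\otimes_FK$, of dimension
$kd$ over $K$, and let $\Lambda\subseteq W$ be an $\Ha$-invariant
$\OO_K$-lattice. Then
$$\psi\big(\St(\Lambda)\big)=\pm k\sum_{v\in S}a_ve_v\quad\textnormal{ in }
\Z/N\Z.$$
\end{prop}

We do not assume that $K$ splits $\A$. Fix a $K$-basis $\omega$ of $\det_KW$,
and write $\det\Lambda=\mathfrak a\omega$. The proof rests on a cohomology
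class attached to $\omega$.

\begin{lemma}\label{l31}
There is a class $t\in H^1(F,J)$ with these properties:
\begin{enumerate}
\item $\partial t=\pm k\frac dN[\A]$ in $H^2(F,\mu_N)\subseteq\mathrm{Br}(F)$.
\item For $v\notin S$, the localization $t_v$ is the image of the Kummer class
of $\alpha_v^{-1}$ in $K_v^*/K_v^{*N}=H^1(F_v,\mu_N^X)$, where
$\alpha_v\in K_v^*$ generates the completion of $\mathfrak a$ at $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ be a simple module over $\A\otimes_F\bar F$, and fix a basis of
$\det V$, which we call its volume. This pair is unique up to isomorphism. By
the Skolem--Noether Theorem we can choose, continuously in
$\sigma\in\Gamma_F$, a $\sigma$-semilinear bijection $s_\sigma:V\to V$ that
commutes with $\A$ and fixes the volume. Then
$s_\sigma s_\tau=c_{\sigma,\tau}s_{\sigma\tau}$, where $c$ is a cocycle with
values in $\mu_d$ that represents $\pm[\A]$.

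We have $W\otimes_F\bar F=\bigoplus_{x\in X}W_x$, where $K$ acts on $W_x$
through $x$. Each $W_x$ is isomorphic to $V^k$ and inherits a volume $\omega_x$
from $\omega$. The element $\sigma$ takes $(W_x,\omega_x)$ to
$(W_{\sigma x},\omega_{\sigma x})$. Choose module isomorphisms
$f_x:V^k\to W_x$ that take the product volume to $\omega_x$. Since the
automorphism group of $V^k$ is $\GL_k(\bar F)$, we can write
$$\sigma\circ f_x=f_{\sigma x}\circ g_{\sigma,\sigma x}\circ s_\sigma,
\qquad g_{\sigma,\sigma x}\in\GL_k(\bar F).$$
A matrix $g$ multiplies the volume of $V^k$ by $(\det g)^d$, so
$T_\sigma=(\det g_{\sigma,x})_{x\in X}$ belongs to $\mu_d^X$. Applying the
displayed identity twice gives
$g_{\sigma\tau,x}=g_{\sigma,x}\,\sigma(g_{\tau,\sigma^{-1}x})\,c_{\sigma,\tau}$,
and hence
$$T_{\sigma\tau}=T_\sigma\,\sigma(T_\tau)\,c_{\sigma,\tau}^k.$$
Thus $\sigma\mapsto T_\sigma^{d/N}$ defines a cocycle with values in $J$. Its
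class $t$ satisfies (1).

Another choice of $s_\sigma$ multiplies $T_\sigma$ by a diagonal element, and
another choice of the maps $f_x$ multiplies it by a coboundary. So $t$ depends
only on $(W,\omega)$. The same holds over $F_v$, and we can compute $t_v$ with
any local choices. Let $v\notin S$ and identify $\Ha_v$ with $\MM_d(\OO_v)$. By
Morita equivalence, there is an isomorphism
$f:(\OO_{K_v}^d)^k\to\Lambda\otimes_{\OO_F}\OO_v$ of
$\MM_d(\OO_{K_v})$-modules. It takes the standard volume to $\alpha_v\omega$,
where $\alpha_v$ generates the completion of $\mathfrak a$. Take
$V=\bar F_v^d$ and $s_\sigma=\sigma$. Choose $\lambda=(\lambda_x)_x$ with
$\lambda_x^d=x(\alpha_v)$, and let $f_x$ be the $x$-component of $f$ composed
with $\mathrm{diag}(\lambda_x^{-1},1,\dots,1)\in\GL_k(\bar F_v)$. Since $f$
commutes with the Galois action, $T_\sigma=\lambda/\sigma(\lambda)$. As
$\lambda^{d/N}$ is an $N$-th root of $\alpha_v$, we obtain (2).
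\end{proof}

\paragraph{Proof of Proposition \ref{p31}}
The cup product $u\cup t$ lies in $H^2(F,\mu_N)$. By the reciprocity law for
the Brauer group, the elements $\beta_v=N\cdot\inv_v(u\cup t)$ of $\Z/N\Z$ have
sum zero. If $v\in S$, then
$u_v\cup t_v=\delta(a_v)\cup t_v=\pm a_v\,\partial t_v$, so
$\beta_v=\pm ka_ve_v$ by Lemma \ref{l31}(1). If $v\notin S$, Lemma \ref{l31}(2)
and Shapiro's Lemma show that $u_v\cup t_v$ is the sum, over the primes
$\mathfrak P|v$ of $K$, of the corestrictions of the local classes
$\psi\cup\alpha_v^{-1}$. Corestriction preserves local invariants and $\psi$ is
unramified, so local class field theory gives
$$\beta_v=\pm\sum_{\mathfrak P|v}\mathrm{ord}_{\mathfrak P}(\mathfrak a)\,
\psi(\mathfrak P).$$
As $\psi$ kills the primes above $S$, these last terms add up to
$\pm\psi(\mathfrak a)$.\qed

\medskip
Admissible classes can be produced by Kummer theory.

\begin{lemma}\label{l32}
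Assume that $F$ contains a primitive $N$-th root of unity $\zeta$. Let
$\theta\in K^*$ and $z\in F^*$ satisfy the following conditions:
\begin{enumerate}
\item $\mathrm{Nm}_{K/F}(\theta)=z^N$.
\item $K(\theta^{1/N})/K$ is unramified at all finite places.
\item For every $v\in S$ we have $\theta=y_v^N$ for some $y_v\in K_v^*$.
\end{enumerate}
Set $\epsilon_v=\mathrm{Nm}_{K_v/F_v}(y_v)/z\in\mu_N(F)$. Then there is an
admissible class for which $\zeta^{-a_v}=\epsilon_v$ for all $v\in S$. In
particular, $\sum_va_ve_v$ and $\prod_v\epsilon_v^{e_v}$ have the same order.
\end{lemma}

\begin{proof}
Choose $y\in(\bar F^*)^X$ with $y_x^N=x(\theta)$ and $\prod_xy_x=z$. The
relation $\sigma(y)/y=\zeta^{u(\sigma)}$ defines a cocycle $u$ with values in
$I$, and $\psi$ is the Kummer character of $\theta$. So $u$ is admissible. For
$v\in S$, regard $y_v$ as an invariant element of $(\bar F_v^*)^X$ and write
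$y=y_v\zeta^b$. Then $u(\sigma)=\sigma b-b$ on $\Gamma_{F_v}$. Multiplying all
coordinates gives $z=\mathrm{Nm}(y_v)\zeta^{a_v}$.
\end{proof}

We apply Proposition \ref{p31} to characters of direct products.

\begin{cor}\label{c31}
Let $\chi_0$ be an irreducible character of a finite group $G_0$ with
$\Q(\chi_0)=F$. Assume that $\A$ is the corresponding simple component of
$FG_0$, and that $\Ha$ is the image of $\OO_FG_0$. Let $\eta$ be an irreducible
character of a finite group $G_1$ with $F(\eta)=K$. Then the irreducible
character $\chi=\chi_0\times\eta$ of $G_0\times G_1$ has field of values $K$.
For every admissible class and every integral splitting field $L$ for $\chi$,
the order of $\sum_va_ve_v$ divides $[L:K]\,\eta(1)$.
\end{cor}

\begin{proof}
The first assertion follows by restricting $\chi$ to both factors. By Lemma
\ref{l21}, the character $[L:K]\chi$ is afforded by an $\OO_K$-lattice whose
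Steinitz class is a $\chi(1)$-th power. This class is killed by $\psi$, because
$N$ divides $\chi(1)$. The restriction of the lattice to $G_0$ affords
$k\chi_0$, where $k=[L:K]\,\eta(1)$. Now apply Proposition \ref{p31}.
\end{proof}

Note that, if $K$ is a splitting field for $\eta$, the Schur index of $\chi$ is
the index of $\A\otimes_FK$.

\section{Cyclic fields of prime degree}

In this section $\ell$ is an odd prime.

\begin{prop}\label{p41}
There are a cyclic extension $E/\Q$ of degree $\ell$, in which $\ell$ splits,
and an element $\theta\in E^*$, such that:
\begin{enumerate}
\item $\mathrm{Nm}_{E/\Q}(\theta)=z^\ell$ for some $z\in\Q^*$.
\item The valuation of $\theta$ at every prime is divisible by $\ell$, and
$\theta$ is a local $\ell$-th power at the primes above $\ell$.
\item The conjugates of $\theta$ span a subspace of dimension $\ell-1$ of
$E^*/E^{*\ell}$.
\end{enumerate}
\end{prop}

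We first state the case of Smith's theorem that we need. Let
$R=\Z_\ell[\xi]$, where $\xi$ is a primitive $\ell$-th root of unity, and let
$\pi=\xi-1$. Set $M=R\otimes_{\Z_\ell}\mu_{\ell^\infty}$, where $\Gamma_\Q$
acts only on the second factor. For a character
$\kappa:\Gamma_\Q\to\langle\xi\rangle$, let $M^\kappa$ be the twist of $M$ by
$\kappa$. Let $\mathrm{Sel}(\kappa)\subseteq H^1(\Q,M^\kappa)$ be the Selmer
group of \cite[\S2]{Smith}, taking $\{\ell,\infty\}$ as the distinguished set
of places and zero as the local condition at both. Its elements are locally
trivial at $\ell$, and unramified at each prime other than $\ell$ where
$\kappa$ is unramified. Since $M^\kappa[\pi]\cong\mu_\ell$, we have
$H^0(\Q,M^\kappa)=0$, so the Selmer ranks defined there are
$$r_j(\kappa)=\dim_{\mathbb F_\ell}\pi^{j-1}\big(\mathrm{Sel}(\kappa)[\pi^j]\big).$$
Let $P(i|j)$ be the probability that a $j\times j$ matrix over
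$\mathbb F_\ell$ has a kernel of dimension $i$, and let $P(i|\infty)>0$ be its
limit as $j$ grows.

\begin{prop}[Smith {\cite[Theorem 2.14]{Smith}}]\label{p42}
Order the characters $\kappa$ that are locally trivial at $\ell$ and $\infty$
by the product of their ramified primes. For any non-increasing sequence
$r_1,r_2,\dots$ of non-negative integers, those satisfying $r_j(\kappa)=r_j$
for all $j$ have density $P(r_1|\infty)\prod_{j\geq1}P(r_{j+1}|r_j)$.
\end{prop}

The cited theorem applies to modules in what Smith calls the non-self-dual
case. We check its conditions, in his terminology. The module
$M[\pi]\cong\mu_\ell$ is simple and $M/M[\pi]\cong M$. Hence every twist is
favored, $M$ is uncofavored, and all automorphisms of $M[\pi]$ are scalars.
There is no self-dual structure, since $M^\vee[\pi]\cong\Z/\ell\Z$ is not
isomorphic to $\mu_\ell$ over $\Q$. A universal Selmer element of $M$ or
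$M^\vee$ vanishes on every procyclic subgroup of $\Gamma_{\Q(\mu_\ell)}$. It
therefore vanishes on this whole group, which acts trivially on the
coefficients, and it is zero because $[\Q(\mu_\ell):\Q]$ is prime to $\ell$.
Finally, $M$ has no non-zero local invariants at $\ell$ or $\infty$. With our
local conditions, this makes Smith's parameter $u$ equal to zero, which is why
the matrices are square.

\paragraph{Proof of Proposition \ref{p41}}
The sequence with $r_j=1$ for $j\leq\ell-1$ and $r_j=0$ for $j\geq\ell$ has
positive density. So there is a non-trivial $\kappa$, locally trivial at
$\ell$, and an element $s\in\mathrm{Sel}(\kappa)$ with $\pi^{\ell-1}s=0$ and
$\pi^{\ell-2}s\neq0$. Note that $\pi^{\ell-1}R=\ell R$. Let $E$ be the field cut
out by $\kappa$, and let $Y$ be the set of its embeddings into $\bar\Q$.

The kernel of the sum map $\Z_\ell^Y\to\Z_\ell$ is a free $R$-module of rank
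one. Hence $M^\kappa$ is the kernel of the product map
$\mu_{\ell^\infty}^Y\to\mu_{\ell^\infty}$, with $\xi$ acting as a suitable
generator $\sigma$ of $\Gal(E/\Q)$. Since neither $M^\kappa$ nor $\mu_\ell$ has
non-trivial invariants, we get
$$H^1(\Q,M^\kappa)[\ell]=H^1(\Q,M^\kappa[\ell])=
\ker\big(\mathrm{Nm}:E^*/E^{*\ell}\to\Q^*/\Q^{*\ell}\big).$$
Let $\theta$ represent $s$. Then (1) holds. The module generated by $\theta$ is
isomorphic to $\mathbb F_\ell[\sigma]/(\sigma-1)^{\ell-1}$, which gives (3).

For a prime $w$ of $E$, the image of $s$ in
$H^1(E_w,\mu_{\ell^\infty})=E_w^*\otimes\Q_\ell/\Z_\ell$ is
$\theta\otimes\ell^{-1}$. If $w|\ell$, this element vanishes and
$E_w=\Q_\ell$ has no primitive $\ell$-th root of unity, so $\theta$ is a local
$\ell$-th power. If $w\nmid\ell$ is unramified over $\Q$, this element is
unramified, so $\ell$ divides $\mathrm{ord}_w(\theta)$. If $w$ is ramified,
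$\mathrm{ord}_w(\theta)$ is the valuation of the norm $z^\ell$. This proves
(2).\qed

\medskip
Condition (3) lets us prescribe the norm of a local $\ell$-th root of $\theta$.

\begin{lemma}\label{l41}
Let $E$, $\theta$ and $z$ be as above, and assume $\ell\nmid m\varphi(m)$. There
is a prime $p$ with these properties:
\begin{enumerate}
\item $p\equiv1\pmod{m\ell}$ and $p\not\equiv1\pmod{\ell^2}$.
\item $p$ is inert in $E$.
\item There is $y\in E_p$ with $y^\ell=\theta$ such that
$\mathrm{Nm}_{E_p/\Q_p}(y)/z$ is a primitive $\ell$-th root of unity.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F=\Q(\mu_{m\ell})$ and $K=EF$. The degree of $F$ is prime to $\ell$, so
$[K:F]=\ell$ and $E^*/E^{*\ell}$ embeds into $K^*/K^{*\ell}$. Choose elements
$y_i$, for $i\in\Z/\ell\Z$, with $y_i^\ell=\sigma^i(\theta)$ and
$\prod_iy_i=z$. The field $\Omega=K(y_0,\dots,y_{\ell-1})$ is Galois over $F$,
of degree $\ell^\ell$ by Kummer theory. Every element of $\Gal(\Omega/F)$ acts
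on $E$ as some $\sigma^j$ and takes $y_i$ to $\nu_iy_{i+j}$, where
$\nu_i\in\mu_\ell$ and $\prod_i\nu_i=1$. There are exactly $\ell^\ell$ choices
for these data, so all of them occur. In particular, for a generator $\zeta$ of
$\mu_\ell$, there is an element $\phi$ of order $\ell$ that extends $\sigma$
and acts by
$$y_0\mapsto y_1\mapsto\cdots\mapsto y_{\ell-2}\mapsto\zeta y_{\ell-1}\mapsto
y_0.$$
The primes above $\ell$ split completely in $\Omega/F$, while they are totally
ramified in $F(\mu_{\ell^2})/F$. Thus these extensions are linearly disjoint.
By the Chebotarev Density Theorem, there is a prime of $\Omega(\mu_{\ell^2})$,
unramified over $\Q$ and lying over a prime of degree one of $F$, whose
Frobenius over $F$ is $\phi$ on $\Omega$ and is non-trivial on
$\mu_{\ell^2}$. The rational prime $p$ below it satisfies (1) and (2). The
corresponding completion of $\Omega$ has degree $\ell$ over $\Q_p$, so it
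equals $E_p$. The norm of $y=y_0$ is the product of its $\phi$-orbit, which is
$\zeta z$.
\end{proof}

\section{Construction of the characters}

We need two characters for Corollary \ref{c31}. The first one supplies the
local invariants. Let $p$ be an odd prime, let $g$ be a primitive root modulo
$p$, and let $n$ be a divisor of $p-1$. Define
$$G(p,n)=\big\langle a,b\ \big|\ a^p=b^{n(p-1)}=1,\ bab^{-1}=a^g\big\rangle.$$
Let $F=\Q(\zeta_n)$, where $\zeta_n$ is a primitive $n$-th root of unity. The
places of $F$ above $p$ correspond to the embeddings $F\to\Q_p$. We fix one
embedding $\iota_1$. For $j\in(\Z/n\Z)^*$, we define $\iota_j$ by
$\iota_j(\zeta_n)=\iota_1(\zeta_n)^j$, and we call $v_j$ the corresponding
place.

\begin{lemma}\label{l51}
The group $G(p,n)$ has an irreducible character $\chi_0$, of degree $p-1$ and
with field of values $F$, whose algebra $\A$ and order $\Ha$ satisfy:
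\begin{enumerate}
\item $\Ha_v\cong\MM_{p-1}(\OO_v)$ at every finite place $v\nmid p$.
\item $\inv_{v_1}(\A)$ has order $n$, and
$\inv_{v_j}(\A)=j\cdot\inv_{v_1}(\A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau$ be the generator of $\Gal(F(\zeta_p)/F)$ given by
$\zeta_p\mapsto\zeta_p^g$. Let $\A=\bigoplus_{i=0}^{p-2}F(\zeta_p)b^i$ be the
cyclic algebra in which $b^{p-1}=\zeta_n$ and conjugation by $b$ induces
$\tau$. Sending $a$ to $\zeta_p$ maps $\Q G(p,n)$ onto $\A$. We take as
$\chi_0$ the reduced trace. Then $\Ha=\bigoplus_i\OO_F[\zeta_p]b^i$. If
$v\nmid p$, the algebra $B=\OO_F[\zeta_p]\otimes_{\OO_F}\OO_v$ is unramified
over $\OO_v$, so $\zeta_n$ is the norm of a unit of $B$. Therefore
$\Ha_v\cong\bigoplus_iB\tau^i=\mathrm{End}_{\OO_v}(B)$, which is (1).

At $v_j$, the algebra is $(\Q_p(\zeta_p)/\Q_p,\tau,\iota_1(\zeta_n)^j)$. The
invariant of $(\Q_p(\zeta_p)/\Q_p,\tau,x)$ is a homomorphism in $x$, whose
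kernel is the norm group $p^{\Z}(1+p\Z_p)$. This kernel contains no non-trivial
root of unity, and (2) follows.
\end{proof}

The second character enlarges the field of values. The existence of characters
of degree prime to $\ell$ with prescribed field is due to Navarro and Tiep
\cite{NT}. We include a construction since we also need a splitting field.

\begin{lemma}\label{l52}
Let $E/\Q$ be an abelian extension unramified at the prime $\ell$. There is an
irreducible character $\eta$ of a finite group such that $\Q(\eta)=E$, the
degree $\eta(1)$ is prime to $\ell$, and $E(\mu_\ell)$ is a splitting field for
$\eta$.
\end{lemma}

\begin{proof}
Let $f$ be the conductor of $E$, and let $D\subseteq(\Z/f\Z)^*$ be the subgroup
that fixes $E$. Choose a power $q>1$ of $\ell$ with $q\equiv1\pmod f$, and a
character $\lambda$ of $\mathbb F_q^*$ of order $f$. The tuple
$(\lambda^h)_{h\in D}$ defines a linear character of the upper triangular
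subgroup of $\GL_{|D|}(\mathbb F_q)$. Let $\eta$ be the induced character. Its
degree is the number of full flags, which is congruent to $1$ modulo $q$. The
characters $\lambda^h$ are pairwise different. By Mackey's formula and the
Bruhat decomposition, $\eta$ is irreducible, and it determines, and is
determined by, the set $\{\lambda^h\}_{h\in D}$. Its stabilizer in
$\Gal(\Q(\mu_f)/\Q)$ is therefore $D$, so $\Q(\eta)=E$. By the same formula,
$\eta$ occurs exactly once in the Gelfand--Graev character. The latter is
induced from a linear character with values in $\mu_\ell$, so it is afforded by
a representation over $\Q(\mu_\ell)$. Hence $\eta$ has Schur index one over
$E(\mu_\ell)$.
\end{proof}

\paragraph{Proof of Theorem \ref{t1}}
Take $E$, $\theta$ and $z$ from Proposition \ref{p41}, then $p$ and $y$ from
Lemma \ref{l41}. Set $n=m\ell$. Let $\chi_0$ be the character of $G(p,n)$ in
Lemma \ref{l51}, let $\eta$ be the character in Lemma \ref{l52}, and let
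$\chi=\chi_0\times\eta$. Here $F=\Q(\zeta_n)$ is totally complex and
$\Q(\chi)=K=EF$. At each place $v=v_j$ we have $F_v=\Q_p$ and $K_v=E_p$, a
field of degree $\ell$. So $\A\otimes_FK$ has local index $m$ above $p$ and
splits elsewhere. As $K$ is a splitting field for $\eta$, we get $m(\chi)=m$.

Now apply \S3 with $N=\ell$, letting $S$ consist of the infinite places and the
places $v_j$. The pair $(\theta,z)$ satisfies the hypotheses of Lemma
\ref{l32}, with $y_v=y$ at every $v_j$. The infinite places have $e_v=0$. Write
$e_j$ and $\epsilon_j$ for the values at $v_j$. We make three observations:
\begin{enumerate}
\item $\iota_j(\epsilon_j)=\mathrm{Nm}_{E_p/\Q_p}(y)/z$ is a primitive
$\ell$-th root of unity that does not depend on $j$. Hence $\epsilon_1\neq1$
and $\epsilon_j^j=\epsilon_1$.
\item $e_j=je_1$, by Lemma \ref{l51}.
\item $e_1$ is not divisible by $\ell$, since it has order $m\ell$ in
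$\Z/(p-1)\Z$ and $\ell^2\nmid p-1$.
\end{enumerate}
It follows that
$$\prod_{v\in S}\epsilon_v^{e_v}=\prod_j\epsilon_j^{je_1}=
\epsilon_1^{e_1\varphi(m)(\ell-1)}$$
has order $\ell$. If $L$ is an integral splitting field for $\chi$, Corollary
\ref{c31} shows that $\ell$ divides $[L:K]\,\eta(1)$, and therefore $[L:K]$. The
Schur index $m$ also divides $[L:K]$, and it is prime to $\ell$.\qed

\section{Examples}

When $N$ is a power of $2$, admissible classes can be found in small fields. We
give one example for each Schur index up to $3$.

\begin{ex}
Let $\chi_0$ be a character of degree $2$ of $\mathrm{SL}_2(5)$. Then
$F=\Q(\sqrt5)$, the quaternion algebra $\A$ ramifies precisely at the two real
places, and $\Ha$ is the icosian ring, which is a maximal order. So $S$ can be
taken to be the set of real places. Let $\eta$ be a faithful linear character
of $C_{11}$, so that $K=\Q(\sqrt5,\zeta_{11})$. This field is totally complex,
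whence $m(\chi)=1$. Take $N=2$ and
$$\theta=3+2\sqrt5=1+4\cdot\frac{1+\sqrt5}2,\qquad z=\theta^5.$$
The norm of $\theta$ from $F$ to $\Q$ is $-11$. The extension
$K(\sqrt\theta)/K$ is unramified, since $\theta\equiv1\pmod4$ and the primes
above $11$ have even ramification index in $K/F$. At a real place $v$ we have
$K_v=\mathbb C^5$, and the norm of $y_v$ is $|\theta|_v^5$. So $\epsilon_v$ is
the sign of $\theta$ at $v$, and $\prod_v\epsilon_v^{e_v}=-1$. By Corollary
\ref{c31}, every integral splitting field has even degree over $K$. Since
$d=2$, Theorem \ref{t2} shows that every even degree occurs. In particular,
this representation of $\mathrm{SL}_2(5)\times C_{11}$ can be written over $K$,
but not over $\OO_K$.
\end{ex}

For a prime $r\equiv1\pmod4$, the group $\mathrm{PSL}_2(r)$ has an irreducible
character $\eta_r$ of odd degree $(r+1)/2$ with field of values $\Q(\sqrt r)$.
Being real and of odd degree, it has Schur index one by the Brauer--Speiser
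Theorem.

\begin{ex}
Let $\chi_0$ be the character of $G(13,4)$ in Lemma \ref{l51}, and let
$\eta=\eta_{41}$. Then $F=\Q(i)$ and $K=\Q(i,\sqrt{41})$. The two places $v$
and $v'$ of $F$ above $13$ are inert in $K$, so $m(\chi)=2$. The class group of
$\Q(\sqrt{-41})$ is cyclic of order $8$. Its Hilbert class field $\Omega$ is
dihedral of degree $16$ over $\Q$, dihedral of degree $8$ over $F$, and cyclic
and unramified over $K$. Take $N=4$. The module $I$ is $\Z/4\Z$, with
$\Gal(K/F)$ acting by $\pm1$. Thus an isomorphism
$\Gal(\Omega/F)\cong I\rtimes\Gal(K/F)$ defines a cocycle $u$. The Frobenius
elements at $13$ are reflections, so $u$ is admissible. They form a conjugacy
class of $\Gal(\Omega/\Q)$, which consists of all four reflections of
$\Gal(\Omega/F)$. Hence $v$ and $v'$ give the two different classes of
reflections of the latter group, and these are distinguished by the parity of
$u$. If $\phi$ is a Frobenius element at $v$ and $u(\phi)=\phi b-b$, with
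$b=(b_1,b_2)$, then $a_v=b_1+b_2$ has the parity of $u(\phi)=b_2-b_1$. So
$a_v+a_{v'}$ is odd. Since $e_v$ and $e_{v'}$ are $\pm3$, the element
$a_ve_v+a_{v'}e_{v'}$ has order $4$. This character has degree $252$ and Schur
index $2$, and all its integral splitting fields have degree divisible by $4$
over $K$.
\end{ex}

\begin{ex}
Let $\chi_0$ be the character of $G(7,6)$ in Lemma \ref{l51}, and let
$\eta=\eta_{13}$. Then $F=\Q(\zeta_3)$ and $K=F(\sqrt{13})$. Both places above
$7$ are inert in $K/F$, so $m(\chi)=3$. Take $N=2$ and
$\theta=z=1+4\zeta_3$, which has norm $13$ over $\Q$. As in the first example,
$K(\sqrt\theta)/K$ is unramified. For $v|7$, the unit $\theta$ is a square in
$K_v$, and $\epsilon_v=1$ if and only if it is a square in $F_v$. The two
residues of $\theta$ are $2$ and $3$, and only the first is a square modulo
$7$. As $e_v=\pm1$, we get $\prod_v\epsilon_v^{e_v}=-1$. This character has
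degree $42$ and Schur index $3$, and all its integral splitting fields have
degree divisible by $6$ over $K$.
\end{ex}

In all these examples the character field has even class number. Our last
result shows that a condition of this kind is unavoidable. For $m(\chi)=1$ it
is contained in Schur's theorem, and rational characters were treated by
Hofmann \cite{Hofmann}.

\begin{prop}
If the narrow class number of $F=\Q(\chi)$ is prime to $d=\chi(1)$, then
$\mint(\chi)=m(\chi)$.
\end{prop}

\begin{proof}
Let $\A$ and $\Ha$ be the algebra and the order of $\chi$, and let
$m=m(\chi)$, which divides $d$. Every class in $\Cl(F)$ is a $d$-th power. So
it suffices to find a splitting field $L$ of degree $m$, and an invariant
$\OO_L$-lattice whose Steinitz class comes from $\Cl(F)$. We can assume $m>1$.
By the theorem of Benard and Schacher \cite{BS}, we have $\mu_m\subseteq F$.

Let $\Sigma$ be the set of primes that divide $m$ or ramify in $\A$. For
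$\pp\in\Sigma$, choose a unit $a_\pp$ whose $m$-th root generates the
unramified extension of $F_\pp$ of degree $m$. The symbol algebra
$(a_\pp,b)_m$ has invariant $c_\pp\,\mathrm{ord}_\pp(b)/m$, where $c_\pp$ is
prime to $m$. Since the class number is prime to $m$, there is $b\in F^*$, a
unit outside $\Sigma$, for which this equals $\inv_\pp(\A)$ at every
$\pp\in\Sigma$. If $F$ has real places, then $m=2$ and the narrow class number
is odd, so there are units of all signatures. We can then assume that $b$ is
negative precisely at the real places that ramify in $\A$. By Dirichlet's
theorem for ray classes, there is $a\in F^*$ that is close to $a_\pp$ for all
$\pp\in\Sigma$, is negative at all real places, and generates a prime
$\qq\notin\Sigma$. The algebras $D=(a,b)_m$ and $\A$ have the same invariants
away from $\qq$, and hence everywhere. Thus $\A\cong\MM_{d/m}(D)$.

Let $L=F(a^{1/m})$. The standard generators of $D$ act on $L^m$ by a diagonal
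matrix and a monomial matrix, whose non-zero entries are units outside
$\Sigma\cup\{\qq\}$. At a prime $\pp$ outside this set they generate a maximal
order. This gives a maximal order $\Da_\pp\subseteq\A_\pp$ that preserves the
standard lattice of $(L\otimes_FF_\pp)^d$. Choose $g_\pp\in\A_\pp^*$, equal to
$1$ for almost all $\pp$, with $\Ha_\pp\subseteq g_\pp\Da_\pp g_\pp^{-1}$. The
image of the standard lattice under $g_\pp$ is invariant, and its determinant
is generated by the reduced norm of $g_\pp$, which lies in $F_\pp$. At the
primes above $\Sigma\cup\{\qq\}$ we take any invariant lattices. The primes in
$\Sigma$ are inert in $L$, and the only prime above $\qq$ is generated by
$a^{1/m}$. Therefore the Steinitz class of the resulting lattice comes from
$\Cl(F)$.
\end{proof}

\end{document}
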